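# A short proof of universality for symmetric power and Rankin–Selberg L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Li–Wu universality theorem, in the full strip and with positive lower density. The main new step replaces the usual denseness argument by an analytic continuation. The pole of the Rankin–Selberg function at $s=1$ forces the Cauchy transform of any obstructing measure to be entire, hence zero. The proof uses no prime number theorem, no theory of functions of exponential type, no rearrangement theorem and no functional limit theorem. The mean-square estimate for the $L$-function is proved rather than quoted.

## 1. Introduction

Let $f$ be a normalized holomorphic Hecke eigencuspform for $\mathrm{SL}_2(\mathbb Z)$. By Deligne's theorem, its normalized $p$-th eigenvalue is $\alpha_p+\alpha_p^{-1}$ with $|\alpha_p|=1$. For $\Re s>1$ put

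$$L(s,\mathrm{sym}^mf)=\prod_p\prod_{0\le j\le m}(1-\alpha_p^{m-2j}p^{-s})^{-1},$$

$$L(s,\mathrm{sym}^mf\times\mathrm{sym}^mf)=\prod_p\prod_{0\le i,j\le m}(1-\alpha_p^{2(m-i-j)}p^{-s})^{-1}.$$

The degrees of these Euler products are $d=m+1$ and $d=(m+1)^2$ respectively.

**Theorem** (Li and Wu [LW, Theorem 1]). *Let $1\le m\le4$, let $L$ be either of these functions, and let $d$ be its degree. Let $K$ be a compact subset of the strip $1-1/d<\Re s<1$ with connected complement. Let $\varphi$ be continuous and zero-free on $K$, and holomorphic in its interior. Then for every $\varepsilon>0$,*

$$\liminf_{T\to\infty}\frac1T\operatorname{meas}\Big\{t\in[0,T]:\ \max_{s\in K}|L(s+it)-\varphi(s)|<\varepsilon\Big\}>0.$$

### Earlier proofs

Voronin [V] discovered universality for $\zeta(s)$, and Good [G] and Bagchi [B] gave other proofs. The case $m=1$ of the theorem is due to Laurinčikas and Matsumoto [LM] and to Matsumoto [M1]. See [M2] for a survey. The known routes to the theorem have three parts.

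1. **Denseness.** One shows that $\sum_p|a_p\int p^{-s}d\mu(s)|$ diverges unless the measure $\mu$ annihilates all holomorphic functions. Here $a_p$ is the $p$-th coefficient of $L$.

   Li and Wu prove a Rankin–Selberg prime number theorem by a Tauberian argument. They combine it with the positive density method of [LM] and with Bernstein's theorem on functions of exponential type. The general theorems of Steuding [S] and Nagoshi–Steuding [NS] use the same method and assume such a prime number theorem.

   The shortest alternative I know uses the Phragmén–Lindelöf principle, Markov's polynomial inequality and primes in short intervals [KK, LNP]. It needs a prime number theorem with an error term. This is still the method of the recent paper [Pa].

2. **Positive density.** Li and Wu use a theorem of Pechersky type and a theorem on supports of random series. A streamlined version [Pa] uses convex separation, a rounding lemma and a separate tail estimate.

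3. **Passage to $L$.** Li and Wu quote Perelli's mean-square theorem [Pe] and a functional limit theorem. Kowalski [Ko] removed ergodic theory and tightness from proofs of such limit theorems. His argument still takes a moment bound as input and uses almost surely convergent random Euler products.

### What is new

The contribution is the proof, and chiefly Lemma 2. That lemma settles part 1 by Cauchy's formula and Liouville's theorem. Its only arithmetic input is that the Rankin–Selberg function has a simple pole at $1$ and no zero on $\Re s=1$. Li and Wu start from the same fact, but here it is never converted into a count of primes. I have not found this argument in the literature.

Parts 2 and 3 are shortened with classical devices. Part 2 becomes one variance computation on a finite torus (Lemma 4). Part 3, including the mean-square bound, becomes one contour shift (Lemma 5).

The following ideas are borrowed.

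- The scheme of finite Euler products is that of Bohr and Voronin.
- Convex separation is used as in [G, B].
- Representing a functional by its Cauchy transform is the classical Borel–Pólya device.
- Lemma 4 carries out the rounding of [B, Pa] at random, using a Riesz product.
- The mean-square bound in Lemma 5 goes back to Potter [Po]. Our proof combines reflection, as in Ramachandra [R], with the familiar trick of bounding a moment in terms of itself.

## 2. Background and notation

Write

$$L(s)=\prod_p\prod_{j=1}^d(1-\beta_{p,j}p^{-s})^{-1}=\sum_{n\ge1}a_nn^{-s},\qquad |\beta_{p,j}|=1.$$

The $a_n$ are real, and $|a_n|\le n^{o(1)}$ by the divisor bound. Put

$$Z(s)=L(s,\mathrm{sym}^mf\times\mathrm{sym}^mf),\qquad \lambda_p=\sum_{j=0}^m\alpha_p^{m-2j}\in[-m-1,m+1].$$

The $p$-th coefficient of $Z$ is $\lambda_p^2$. Since $a_p$ is either $\lambda_p$ or $\lambda_p^2$,

$$0\le\lambda_p^2\le(m+1)|a_p|. \tag{1}$$

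We use the same automorphic input as Li and Wu. Both statements below hold for both choices of $L$.

**(I)** The function $(s-1)L(s)$ is entire and of polynomial growth in vertical strips. The function $Z$ has a simple pole at $s=1$.

**(II)** We have $L_\infty(s)L(s)=\pm L_\infty(1-s)L(1-s)$, where $L_\infty(s)=\pi^{-ds/2}\prod_{j=1}^d\Gamma\big((s+\kappa_j)/2\big)$ and all $\kappa_j\ge0$.

These follow from the cuspidal symmetric power lifts [GJ, KS, Ki] and Rankin–Selberg theory (see [RS, §2]). The gamma factors are computed in [CM, §3.2.1] and [LaW, Proposition 2.1].

Besides basic analysis, we use three textbook theorems.

- **Mergelyan.** If $K$ is compact with connected complement, every function continuous on $K$ and holomorphic in its interior is a uniform limit of polynomials on $K$.
- **Kronecker–Weyl.** Let $\mathbb T$ be the unit circle and let $U\subset\prod_{p\le y}\mathbb T$ be open. The set of $t\ge0$ with $(p^{-it})_{p\le y}\in U$ has lower density at least the normalized Haar measure of $U$.
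- **Montgomery–Vaughan** [MV]. If $\sum n|u_n|^2<\infty$, then $\int_{-T}^T|\sum u_nn^{-it}|^2dt=\sum|u_n|^2(2T+O(n))$, with an absolute implied constant.

Fix a closed rectangle

$$R=\{\sigma_1\le\Re s\le\sigma_2,\ |\Im s|\le M\},\qquad \tfrac12\le1-\tfrac1d<\sigma_1<\sigma_2<1,$$

containing $K$ in its interior. Let $\|\cdot\|$ be the norm of the Hilbert space $H=L^2(\partial R,|ds|)$. By Cauchy's formula, there is a constant $A$ such that

$$\max_K|h|\le A\|h\|\qquad\text{for all $h$ holomorphic near $R$.} \tag{2}$$

Finally, $L_y$ denotes the Euler product of $L$ restricted to $p\le y$. It is holomorphic for $\Re s>0$ and bounded for $\Re s\ge1-\sigma_2$.

## 3. Denseness from the pole

For $\Re w>0$ define

$$P(w)=\sum_p\frac{\lambda_p^2\log p}{p^{1+w}},\qquad Q(w)=P(w)-\frac1w.$$

The first lemma is the classical argument of de la Vallée Poussin and Mertens.

**Lemma 1.** *$Q$ continues holomorphically to an open set containing $\{\Re w\ge0\}$.*

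*Proof.* The functions $P(w)$ and $-(Z'/Z)(1+w)$ differ by a sum over higher prime powers, which is holomorphic for $\Re w>-1/2$. By (I), $Q$ is therefore holomorphic at $0$. It remains to show that, for real $t\ne0$, the order of vanishing $\nu(t)\ge0$ of $Z$ at $1+it$ is zero.

Since $\lambda_p^2\ge0$ and $3+4\cos\vartheta+\cos2\vartheta\ge0$, we have

$$3P(x)+4\Re P(x+it)+\Re P(x+2it)\ge0\qquad(x>0).$$

Multiply by $x$ and let $x\to0$. This gives $3-4\nu(t)-\nu(2t)\ge0$, so $\nu(t)=0$. ∎

**Lemma 2.** *Let $\mu$ be a finite complex measure on $R$ such that*

$$\sum_p\lambda_p^2\,\Big|\int p^{-s}\,d\mu(s)\Big|<\infty.$$

*Then $\int g\,d\mu=0$ for every $g$ holomorphic near $R$.*

*Proof.* Put

$$C(z)=\int\frac{d\mu(s)}{z-s},\qquad G(z)=\sum_p\frac{\lambda_p^2\log p}{p^{1-z}}\int p^{-s}\,d\mu(s).$$

The function $C$ is holomorphic outside $R$ and tends to $0$ at infinity. By hypothesis, $G$ is holomorphic for $\Re z<1$. Cauchy's formula and Fubini's theorem give

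$$\int g\,d\mu=\frac1{2\pi i}\oint g(w)C(w)\,dw, \tag{3}$$

where the contour is the boundary of a rectangle slightly larger than $R$. It suffices to show that $C$ continues to an entire function, since then $C=0$ by Liouville's theorem.

By Lemma 1 and compactness, there is $\eta\in(0,1-\sigma_2)$ such that $Q$ is holomorphic in

$$\Re w>-2\eta,\qquad|\Im w|<2M+2. \tag{4}$$

Let $R_u=\{z\in R:\Re z\ge u\}$. Then $R_{\sigma_1}=R$, and $R_u$ is empty for $u>\sigma_2$. So finitely many applications of the following claim finish the proof.

*Claim. If $\sigma_1\le u\le\sigma_2$ and $C$ continues holomorphically to $\mathbb C\setminus R_u$, then it continues holomorphically to $\mathbb C\setminus R_{u+\eta}$.*

Let $\gamma$ be the positively oriented boundary of the rectangle $u-\eta\le\Re w\le1$, $|\Im w|\le M+1$. For the entire function $g(s)=p^{-s}$, we may move the contour in (3) to $\gamma$.

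Let $\Re z<u-\eta$. The series for $P(w-z)$ converges uniformly for $w\in\gamma$, and termwise integration gives

$$\frac1{2\pi i}\oint_\gamma P(w-z)C(w)\,dw=G(z).$$

Since $z$ lies outside $\gamma$ and $C(\infty)=0$, Cauchy's formula gives

$$\frac1{2\pi i}\oint_\gamma\frac{C(w)}{w-z}\,dw=-C(z).$$

Subtracting, we obtain

$$C(z)=\frac1{2\pi i}\oint_\gamma Q(w-z)C(w)\,dw-G(z). \tag{5}$$

The right side of (5) is holomorphic in the half-strip

$$\Omega=\{\Re z<u+\eta,\ |\Im z|<M+1\}.$$

Indeed, $u+\eta<1$, and $w-z$ lies in the region (4) whenever $w\in\gamma$ and $z\in\Omega$. The set $\Omega\setminus R_u$ is connected, so (5) holds throughout it. Hence (5) continues $C$ to $(\mathbb C\setminus R_u)\cup\Omega=\mathbb C\setminus R_{u+\eta}$. ∎

**Lemma 3.** *Let $N\ge1$ and let $g$ be holomorphic near $R$. Then $g$ is a limit in $H$ of finite sums $\sum_{p>N}c_pa_pp^{-s}$ with complex coefficients $|c_p|\le\frac12$.*

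*Proof.* These sums form a convex set. Suppose that $g$ is not in its closure. Then a continuous linear functional on $H$ strictly separates $g$ from the set. This functional is integration against a finite complex measure $\mu$ on $\partial R$. Taking the supremum over the $c_p$ gives

$$\frac12\sum_{p>N}|a_p|\,\Big|\int p^{-s}\,d\mu(s)\Big|<\Re\int g\,d\mu.$$

The series thus converges. By (1) and Lemma 2, the right side is $0$, a contradiction. ∎

## 4. Finite Euler products often hit the target

For $z\in\mathbb T$, let $\ell_p(z)\in H$ be the function

$$s\longmapsto\sum_{n\ge1}\frac{z^n}{np^{ns}}\sum_{j=1}^d\beta_{p,j}^n.$$

It is holomorphic for $\Re s>0$, and its term with $n=1$ is $za_pp^{-s}$. It depends continuously on $z$, and $\|\ell_p(z)\|\ll p^{-\sigma_1}$. Moreover,

$$L_y(\,\cdot+it)=\exp\sum_{p\le y}\ell_p(p^{-it}). \tag{6}$$

**Lemma 4.** *Let $q$ be a polynomial and let $\delta>0$. There is $\rho>0$ such that, for all sufficiently large $y$, the set of $t\ge0$ with*

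$$\Big\|\sum_{p\le y}\ell_p(p^{-it})-q\Big\|<2\delta$$

*has lower density at least $\rho$.*

*Proof.* Since $\sigma_1>1/2$, we can choose $N\ge2$ with $\sum_{p>N}\max_z\|\ell_p(z)\|^2\le\delta^2/2$. Apply Lemma 3 to $g=q-\sum_{p\le N}\ell_p(1)$. It gives numbers $|c_p|\le\frac12$, vanishing for $p$ beyond some $N'>N$, such that

$$\Big\|\sum_{p\le N}\ell_p(z_p)+\sum_{p>N}c_pa_pp^{-s}-q\Big\|<\delta \tag{7}$$

when all $z_p=1$. By continuity, (7) holds on a set of $(z_p)_{p\le N}$ of Haar measure $\rho_0>0$.

Let $y\ge N'$. Choose $z_p\in\mathbb T$, for $N<p\le y$, independently at random, with densities

$$1+\overline{c_p}\,z+c_p\overline z\ \in[0,2]$$

relative to Haar measure. Then $\mathbb Ez_p=c_p$ and $\mathbb Ez_p^n=0$ for $n\ge2$. Hence $\mathbb E\,\ell_p(z_p)=c_pa_pp^{-s}$. Variances of independent vectors in a Hilbert space add, so

$$Y=\sum_{N<p\le y}\big(\ell_p(z_p)-c_pa_pp^{-s}\big)\qquad\text{satisfies}\qquad\mathbb E\|Y\|^2\le\delta^2/2.$$

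Thus $\|Y\|<\delta$ with probability at least $1/2$. The joint density is at most $2^{N'}$, so this event has Haar measure at least $2^{-N'-1}$.

This event and (7) involve disjoint sets of coordinates. Hence the open set of $(z_p)_{p\le y}$ with $\|\sum_{p\le y}\ell_p(z_p)-q\|<2\delta$ has Haar measure at least $\rho=2^{-N'-1}\rho_0$, which does not depend on $y$. The Kronecker–Weyl theorem finishes the proof. ∎

## 5. $L$ is usually close to its finite Euler product

Put $r(y)=\sum_{n>y}|a_n|^2n^{-2\sigma_1}$. This tends to $0$ as $y\to\infty$.

**Lemma 5.** *For each fixed $y\ge2$,*

$$\limsup_{T\to\infty}\frac1T\int_0^T\|L(\,\cdot+it)-L_y(\,\cdot+it)\|^2\,dt\le2\operatorname{length}(\partial R)\,r(y).$$

*Proof.* Let $D=L-L_y$. For $T\ge1$ write

$$[h]_T=\sup_{\sigma_1\le\sigma\le\sigma_2}\Big(\frac1{2T}\int_{-T}^T|h(\sigma+it)|^2\,dt\Big)^{1/2}.$$

For $s\in\partial R$ we have $\int_0^T|D(s+it)|^2dt\le2(T+M)[D]_{T+M}^2$. So it suffices to prove that $\limsup_{T\to\infty}[D]_T^2\le r(y)$. Implied constants below may depend on $y$, and are uniform for $\sigma\in[\sigma_1,\sigma_2]$.

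*Smoothing.* Since $d(1-\sigma_1)<1$, we can fix $\xi>d/2$ with $\xi(2-2\sigma_1)<1$. Put

$$X=T^\xi,\qquad\theta=(2\xi-d)(\sigma_1-\tfrac12)>0.$$

For $\Re s>1$ we have $D(s)=\sum b_nn^{-s}$, where $b_n=a_n$ if $n$ has a prime factor greater than $y$, and $b_n=0$ otherwise. Let

$$S(s)=\sum_{n>y}b_ne^{-n/X}n^{-s}=\frac1{2\pi i}\int_{\Re w=1}D(s+w)\Gamma(w)X^w\,dw\qquad(\Re s>0).$$

The Montgomery–Vaughan theorem gives

$$[S]_T^2\le r(y)+X^{2-2\sigma_1+o(1)}/T=r(y)+o(1). \tag{8}$$

*Reflection.* Let $s=\sigma+it$ with $|t|\le T$. By (I), we may move the line of integration to $\Re w=1-2\sigma$, a value in a fixed compact subinterval of $(-1,0)$. The pole at $w=0$ contributes $D(s)$. The possible pole at $w=1-s$ contributes a constant times $\Gamma(1-s)X^{1-s}$. Therefore

$$|D(s)-S(s)|\ll X^{1-\sigma_1}e^{-|t|}+X^{1-2\sigma}\int_{\mathbb R}\big|D(1-\sigma+i(t+v))\,\Gamma(1-2\sigma+iv)\big|\,dv.$$

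By (II), Stirling's formula and the reality of the $a_n$,

$$|L(1-\sigma+i\tau)|\ll(1+|\tau|)^{d(\sigma-1/2)}|L(\sigma+i\tau)|\qquad(\tau\in\mathbb R).$$

Since $L_y$ is bounded on both lines, it follows that

$$|D(1-\sigma+i(t+v))|\ll T^{d(\sigma-1/2)}(1+|v|)^d\big(1+|D(s+iv)|\big).$$

Now $X^{1-2\sigma}T^{d(\sigma-1/2)}\le T^{-\theta}$, and $(1+|v|)^d|\Gamma(1-2\sigma+iv)|\ll e^{-|v|}$. Hence

$$|D(s)-S(s)|\ll X^{1-\sigma_1}e^{-|t|}+T^{-\theta}\int_{\mathbb R}\big(1+|D(s+iv)|\big)e^{-|v|}\,dv. \tag{9}$$

*Iteration.* Suppose that $B\ge0$ and $[D]_T\ll T^B$ for all $T\ge1$. By (I), some such $B$ exists. Then

$$[D(\,\cdot+iv)]_T\le(1+|v|)^{1/2}[D]_{T+|v|}\ll T^B(1+|v|)^{B+1/2}.$$

Apply Minkowski's inequality to (9). The first term contributes $O(X^{1-\sigma_1}T^{-1/2})=o(1)$. With (8), we get

$$[D]_T\le\sqrt{r(y)}+o(1)+O(T^{B-\theta}). \tag{10}$$

So $B$ may be replaced by $\max(0,B-\theta)$. After finitely many steps we may take $B=0$, and then (10) is the required bound. ∎

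## 6. Proof of the theorem

By Mergelyan's theorem, $\varphi$ is within $\varepsilon/6$ on $K$ of a polynomial with no zeros on $K$. Each zero of this polynomial can be joined to infinity by a simple polygonal path in $\mathbb C\setminus K$. So each linear factor, and hence the polynomial, has a holomorphic logarithm near $K$. Applying Mergelyan's theorem to this logarithm gives a polynomial $q$ with

$$\max_K|e^q-\varphi|<\varepsilon/3.$$

Choose $\delta>0$ with $(e^{2A\delta}-1)\max_K|e^q|<\varepsilon/3$, and let $\rho$ be given by Lemma 4. By (2) and (6), for every large $y$ we have

$$\max_{s\in K}|L_y(s+it)-e^{q(s)}|<\varepsilon/3$$

on a set of $t$ of lower density at least $\rho$.

By (2), Lemma 5 and Chebyshev's inequality, we have

$$\max_{s\in K}|L(s+it)-L_y(s+it)|<\varepsilon/3$$

outside a set of $t$ of upper density at most $18A^2\varepsilon^{-2}\operatorname{length}(\partial R)\,r(y)$. Since $\rho$ does not depend on $y$, we can fix $y$ so large that this bound is below $\rho/2$.

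All three inequalities then hold on a set of $t$ of lower density at least $\rho/2$. On that set, $\max_{s\in K}|L(s+it)-\varphi(s)|<\varepsilon$. ∎

**Remarks.**

1. The restriction $m\le4$ entered only through (I) and (II). Newton and Thorne [NT] proved that $\mathrm{sym}^mf$ is cuspidal automorphic for every $m\ge1$. Hence (I), (II) and the proof above hold for all $m$.
2. Take $L=Z=\zeta$, $d=1$, $\lambda_p=1$ and any $\sigma_1>1/2$. The same proof then gives Voronin's theorem in the strip $1/2<\Re s<1$.

## References

[B] B. Bagchi, *The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series*, Ph.D. thesis, Indian Statistical Institute, 1981.

[CM] J. Cogdell and P. Michel, On the complex moments of symmetric power $L$-functions at $s=1$, *IMRN* (2004), no. 31, 1561–1617.

[G] A. Good, On the distribution of the values of Riemann's zeta-function, *Acta Arith.* 38 (1981), 347–388.

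[GJ] S. Gelbart and H. Jacquet, A relation between automorphic representations of GL(2) and GL(3), *Ann. Sci. École Norm. Sup.* (4) 11 (1978).

[Ki] H. Kim, Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$, *J. Amer. Math. Soc.* 16 (2003), 139–183.

[KK] J. Kaczorowski and M. Kulas, On the non-trivial zeros off the critical line for $L$-functions from the extended Selberg class, *Monatsh. Math.* 150 (2007), 217–232.

[Ko] E. Kowalski, Bagchi's theorem for families of automorphic forms, arXiv:1702.05610.

[KS] H. Kim and F. Shahidi, Functorial products for $\mathrm{GL}_2\times\mathrm{GL}_3$ and the symmetric cube for $\mathrm{GL}_2$, *Ann. of Math.* 155 (2002), 837–893; Cuspidality of symmetric powers with applications, *Duke Math. J.* 112 (2002), 177–197.

[LaW] Y.-K. Lau and J. Wu, A density theorem on automorphic $L$-functions and some applications, *Trans. Amer. Math. Soc.* 358 (2006), 441–472.

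[LM] A. Laurinčikas and K. Matsumoto, The universality of zeta-functions attached to certain cusp forms, *Acta Arith.* 98 (2001), 345–359.

[LNP] Y. Lee, T. Nakamura and Ł. Pańkowski, Selberg's orthonormality conjecture and joint universality of $L$-functions, arXiv:1503.03620.

[LW] H. Li and J. Wu, The universality of symmetric power $L$-functions and their Rankin–Selberg $L$-functions, *J. Math. Soc. Japan* 59 (2007), 371–392.

[M1] K. Matsumoto, The mean values and the universality of Rankin–Selberg $L$-functions, in *Number Theory (Turku, 1999)*, de Gruyter, 2001, 201–221.

[M2] K. Matsumoto, A survey on the theory of universality for zeta and $L$-functions, arXiv:1407.4216.

[MV] H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, *J. London Math. Soc.* (2) 8 (1974), 73–82.

[NS] H. Nagoshi and J. Steuding, Universality for $L$-functions in the Selberg class, *Lith. Math. J.* 50 (2010), 293–311.

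[NT] J. Newton and J. A. Thorne, Symmetric power functoriality for holomorphic modular forms, *Publ. Math. IHÉS* 134 (2021), 1–116.

[Pa] Ł. Pańkowski, Joint universality of the Riemann zeta-function with arbitrary real shift parameters, arXiv:2610.41600.

[Pe] A. Perelli, General $L$-functions, *Ann. Mat. Pura Appl.* (4) 130 (1982), 287–306.

[Po] H. S. A. Potter, The mean values of certain Dirichlet series I, *Proc. London Math. Soc.* (2) 46 (1940), 467–478.

[R] K. Ramachandra, A simple proof of the mean fourth power estimate for $\zeta(\frac12+it)$ and $L(\frac12+it,\chi)$, *Ann. Scuola Norm. Sup. Pisa* (4) 1 (1974), 81–97.

[RS] Z. Rudnick and P. Sarnak, Zeros of principal $L$-functions and random matrix theory, *Duke Math. J.* 81 (1996), 269–322.

[S] J. Steuding, *Value-Distribution of $L$-Functions*, Lecture Notes in Math. 1877, Springer, 2007.

[V] S. M. Voronin, A theorem on the "universality" of the Riemann zeta-function, *Izv. Akad. Nauk SSSR Ser. Mat.* 39 (1975), 475–486.
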